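\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Partition numbers modulo 2 and 3]{Nonvanishing of partition numbers modulo 2 and 3 in arithmetic progressions}
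\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every arithmetic progression of modulus $t$ contains an integer $n\ll t^{7/2+\eps}$ for which the partition number $p(n)$ is odd, and one for which $p(n)$ is not divisible by $3$. This is a quantitative form of a theorem of Radu, and for odd values it improves Ono's bound $10^{10}t^7$. The proof rests on a determinant whose entries are Frobenius powers of twisted Hecke translates of the generating function.
\end{abstract}
\maketitle

\section{Introduction}

The partition function $p(n)$ satisfies many linear congruences modulo every prime $\ell\geq5$. Modulo $2$ and $3$, on the other hand, it is expected to behave like a random sequence (see \cite{PS} for the parity). Subbarao \cite{Su} conjectured that $p(n)$ takes both parities infinitely often in every arithmetic progression. Ono \cite{On96} proved this for even values. He also showed that a progression of modulus $t$ with one odd value has infinitely many, and that the first one then occurs at an index below $10^{10}t^7$. Radu \cite{Ra} proved that an odd value always exists, and likewise a value not divisible by $3$. Ahlgren and Kim \cite{AK} extended his theorem to a large class of weakly holomorphic modular forms.

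As for primes in arithmetic progressions, the next question is how early the first such value appears. For prime $t\geq5$ and the single class $24n\equiv1\pmod t$, Griffin and Ono \cite{GO} found an odd value at an index $O(t^3)$. The total number of odd values has recently been bounded from below by Wang \cite{Wa}, but this does not locate them in a given progression.

Here we obtain a bound which is valid for all moduli and all residue classes, both modulo $2$ and modulo $3$. Our main result is Theorem \ref{thm:main}, on multipartitions. For ordinary partitions it reads as follows.

\begin{theorem}\label{thm:intro}
Let $\ell\in\{2,3\}$, and let $n(r,t)$ be the least integer $n\geq0$ such that $n\equiv r\pmod t$ and $\ell\nmid p(n)$. Then for every $\eps>0$ and every positive integer $t$ we have
\[
 \sum_{r\bmod t} n(r,t)\ll_\eps t^{7/2+\eps}.
\]
In particular, $n(r,t)\ll_\eps t^{7/2+\eps}$ for every $r$.
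\end{theorem}

\begin{remark}
We do not assume that $n(r,t)$ is finite. For a random sequence the maximum over $r$ would be of order $t\log t$, so the exponent $7/2$ is presumably far from the truth. The method detects nonzero residues only and gives no information on the first even value.
\end{remark}

Let us describe the proof. We use two ideas from Radu's work: the generating function restricted to a progression has a pole at another cusp, and the residue classes modulo a power of $\ell$ are conjugate to each other. We also use the norm argument behind Sturm's bound \cite{St}. Applied directly, it gives the exponent $4$. The vanishing of the coefficients in a progression is visible only at a small proportion of the cusps, while the pole is visible at almost all of them.

We therefore regard the Hecke translates of level $t$ as a column vector and complete it to a nonsingular square matrix, all of whose columns inherit the vanishing. The modular group acts on the rows by monomial matrices, so the determinant sees the vanishing at every cusp of level $t$. We obtain the further columns from an auxiliary level $L$ and from twists of $\ell$-power conductor. The pole forces these columns to have small corank. To reach full rank we need large $L$, which divides the order of vanishing by $L$. We restore the order by raising the few columns of large level to a power of $\ell$. (Frobenius powers inside a determinant are familiar from the work of St\"ohr and Voloch \cite{SV}.)

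Section \ref{sec:prelim} collects the facts we need about modular functions in characteristic $\ell$. The twists are studied in Section \ref{sec:twist}, and the columns are constructed in Section \ref{sec:columns}. Section \ref{sec:det} contains the rank estimate and the proof of the main theorem. We close with two applications in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

We fix $\ell\in\{2,3\}$ and a positive integer $k$ prime to $\ell$. Implied constants may depend on $k$ and $\eps$. We put
\[
 m=\ell^2-1,\qquad \ell_0=24/m .
\]
Thus $(m,\ell_0)=(3,8)$ for $\ell=2$ and $(m,\ell_0)=(8,3)$ for $\ell=3$. In both cases $1+\ell_0\Z_\ell$ is the group of squares in $\Z_\ell^\times$, and every power of $\ell^2$ is congruent to $1$ modulo $m$. We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $S=\sm0{-1}10$ and $T=\sm1101$. The number of prime divisors of $n$ is $\omega(n)$, and $\psi(n)=|\PP(\Z/n\Z)|$. Both $2^{\omega(n)}$ and $\psi(n)/n$ are $O(n^\eps)$.

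Let $\F$ be an algebraic closure of $\F_\ell$. We fix a homomorphism from the ring of algebraic integers onto $\F$ and use it to reduce $\ell$-integral $q$-expansions and roots of unity, usually without changing the notation. Let
\[
 \K=\bigcup_{\ell\nmid d}\F((q^{1/d})),
\]
with the valuation $\ord$ normalized by $\ord(q)=1$. The exponents of a series in $\K$ lie in the local ring $\Z_{(\ell)}$.

\subsection{A modular function related to partitions}
The number $p_k(n)$ of $k$-multipartitions of $n$ is defined by $\sum_{n\geq0}p_k(n)q^n=\prod_{n\geq1}(1-q^n)^{-k}$. Let $\eta$ be the Dedekind eta function, $\Delta=\eta^{24}$, and $f=\eta^{-k\ell_0}$. Since $\ell_0$ is a power of $\ell$, we have in $\K$
\begin{equation}\label{eq:f}
 f=\sum_{n\geq0}p_k(n)\,q^{(24n-k)/m}.
\end{equation}
The Eisenstein series $E_4$ reduces to $1$. Hence $j=\Delta^{-1}$ and $f^m=j^k$ in $\K$.

\subsection{The Igusa tower}
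Let $\mathcal I\subset\K$ be the union of the function fields over $\F$ of the Igusa curves of all $\ell$-power levels and all full levels prime to $\ell$, embedded by the $q$-expansion. We use the following results of Igusa and Katz (see \cite[Chapters 10 and 12]{KM}, \cite{Ka} and \cite[Chapter I]{Go}). The extension $\mathcal I/\F(j)$ is Galois, and its Galois group, acting on the right, is a quotient of
\begin{equation}\label{eq:group}
 \Big(\varprojlim_{\ell\nmid n}\SL_2(\Z/n\Z)\Big)\times\Z_\ell^\times .
\end{equation}
An element $(g,\alpha)$ of this group acts as follows.
\begin{enumerate}[(i)]
\item Let $u$ be a weakly holomorphic modular function for $\G(n)$, $\ell\nmid n$, with $\ell$-integral coefficients. Then $u|g$ also has $\ell$-integral coefficients. The reduction of $u$ lies in $\mathcal I$ and is mapped to the reduction of $u|g$.
\item Let $F$ be a holomorphic modular form of even weight for $\G_1(\ell^c)$ with integer coefficients. Its reduction lies in $\mathcal I$ and is mapped to the reduction of $\langle\alpha\rangle F$, where $\langle\alpha\rangle$ is the diamond operator.
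\end{enumerate}
If the form in (ii) is modular for $\G_0(\ell^c)$, then it is congruent to a form of level one \cite[Th\'eor\`eme 5.4]{Se}. Its reduction is therefore a polynomial in $\Delta$.

The field $E=\mathcal I(f)\subset\K$ is again Galois over $\F(j)$, because $f^m=j^k$. Let $G$ be the fibre product of the group \eqref{eq:group} and $\Gal(E/\F(j))$ over $\Gal(\mathcal I/\F(j))$. This compact group surjects onto both factors, and we equip it with its Haar probability measure $d\sigma$. For $\sigma\in G$ we write $x\mapsto x^\sigma$ for the action on $E$. Note that $f^\sigma/f$ is an $m$-th root of unity. We let $\sigma$ act on $\SL_2(\Z/n\Z)$ and on $\PP(\Z/n\Z)$ by right multiplication by its component $g$.

Let $A\subset E$ be the integral closure of $\F[j]$. We need Sturm's argument in the following form.

\begin{lemma}\label{lem:sturm}
If $h\geq0$ is an integer and $0\neq x\in\Delta^hA$, then $\int_G\ord(x^\sigma)\,d\sigma\leq h$.
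\end{lemma}

\begin{proof}
The product of the conjugates of $\Delta^{-h}x$ is a nonzero polynomial in $j$. Its order is therefore at most $0$.
\end{proof}

\section{Twisting modular functions modulo $\ell$}\label{sec:twist}

Let $M=\ell^{2\mu}$ with $\mu\geq1$. For $\kappa\in\Z_{(\ell)}/M\Z_{(\ell)}=\Z/M\Z$ and a series $x=\sum_\nu c(\nu)q^\nu$ with exponents in $\Z_{(\ell)}$, we define the twist
\[
 [x]_\kappa=\sum_{\nu\equiv\kappa\ (M)}c(\nu)q^\nu .
\]
If $F$ is a modular form for $\G_0(M)$, then $[F]_\kappa=M^{-1}\sum_{v\bmod M}e(-v\kappa/M)F(\tau+v/M)$. For $\gamma=\sm abcd\in\G_0(M^2)$ the matrix $\sm1{v/M}01\gamma\sm1{-vd^2/M}01$ lies in $\G_0(M)$. Hence
\begin{equation}\label{eq:classical}
 [F]_\kappa\,|\,\gamma=[F]_{a^2\kappa}.
\end{equation}
In particular, $[F]_\kappa$ is a modular form for $\G_1(M^2)$. We normalize $\langle\alpha\rangle$ to be given by the matrices with $a\equiv\alpha$, and we put $\chi(\sigma)=\alpha^2$, where $\alpha$ is the component of $\sigma$ in $\Z_\ell^\times$. Then $\chi(\sigma)$ is uniformly distributed in $1+\ell_0\Z_\ell$ and independent of the component $g$.

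\begin{proposition}\label{prop:intertwine}
For $x\in E$ and $\sigma\in G$ we have $[x]_\kappa\in E$ and
\[
 ([x]_\kappa)^\sigma=[x^\sigma]_{\chi(\sigma)\kappa}.
\]
\end{proposition}

\begin{proof}
For $x=\Delta^i$ with $i\geq0$ this follows from \eqref{eq:classical} and (ii). Since $E$ is separable algebraic over $\F(\Delta)$, any $x\in E$ can be written as $x=\sum_{i=0}^{M-1}\Delta^ix_i^M$ with $x_i\in E$. The exponents of an $M$-th power lie in $M\Z_{(\ell)}$, so that $[x]_\kappa=\sum_i[\Delta^i]_\kappa\,x_i^M$. Now apply $\sigma$ and compare with the same formula for $x^\sigma$.
\end{proof}

The next result bounds the cost of a twist. It is essential that the bound does not depend on the level of the Hecke translate.

\begin{proposition}\label{prop:weight}
Put $h=2k\mu M^2$. Let $a,d$ be positive integers prime to $\ell$, let $b\in\Z$, and let $x\in\K$ be the reduction of $f((a\tau+b)/d)$. Then $\Delta^{-h}[x]_\kappa$ is integral over $\F[j]$ for all $\kappa$.
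\end{proposition}

\begin{proof}
We first claim that a holomorphic form $H$ of weight $12w$ for $\G_0(M^2)$ with integer coefficients reduces to a polynomial in $\Delta$ of degree $D\leq2wM^2$. Indeed, multiply the forms $H^i\Delta^{i'}$, for $0\leq i\leq n$ and $0\leq i'<D$, by suitable powers of $E_4$. This gives $(n+1)D$ forms of weight $12(nw+D)$. They are linearly independent, because their reductions have distinct degrees. The index of $\G_0(M^2)$ is at most $2M^2$, so the valence formula yields $(n+1)D\leq1+2(nw+D)M^2$. The claim follows as $n\to\infty$.

Now let $F=\prod_{i=0}^{\mu-1}\Delta(\ell^{2i}\tau)^k$. This form has weight $12k\mu$ for $\G_0(M)$ and reduces to $\Delta^{k(M-1)/m}$. By \eqref{eq:classical} and the claim, the $i$-th elementary symmetric function of the $M$ forms $[F]_\kappa$ reduces to a polynomial in $\Delta$ of degree at most $ih$. Thus $\Delta^{-h}[F]_\kappa$ is integral over $\F[j]$. In $\K$ we have $f=f^MF$, and so $[f]_\kappa=f^M[F]_\kappa$. Since $f$ is integral over $\F[j]$, this proves the statement for $x=f$.

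In general, let $\iota\colon\F((q^{1/m}))\to\K$ be induced by $\tau\mapsto(a\tau+b)/d$. Then $[x]_\kappa=\iota([f]_{\kappa d/a})$, so $\iota(\Delta)^{-h}[x]_\kappa$ is integral over $\F[\iota(j)]$. It remains to recall that $j((a\tau+b)/d)$ and $a^{12}\Delta((a\tau+b)/d)/\Delta(\tau)$ are integral over $\Z[j]$ \cite[Chapters 5 and 12]{La}.
\end{proof}

\section{The twisted Hecke translates}\label{sec:columns}

From now on we write the modulus as
\[
 t=QN,\qquad Q\text{ a power of }\ell,\quad \ell\nmid N,
\]
and we assume that $M\geq\ell_0Q$. We call a positive integer $L$ \textit{admissible} if $L\equiv1\pmod{24}$ and $(L,N)=1$.

For $n$ prime to $\ell$ consider the modular function $u_n(\tau)=f(n\tau)/f(\tau)$. Its $m$-th power is invariant under $\G_0(n)$, so $u_n$ transforms under $\G_0(n)$ with a character $\nu_n$ of order dividing $m$. This character is trivial on $\G(mn)$. Indeed, $\eta^8$ is modular for $\G(3)$, the multiplier of $\eta^3$ on $\G(8)$ is $\left(\frac cd\right)$, and $\left(\frac nd\right)=1$ for $d\equiv1\pmod{8n}$. If $L$ is admissible, then $\eta(\tau)/\eta(L\tau)$ transforms under $\G_0(L)$ with the character $\left(\frac dL\right)$ \cite[Theorem 1.64]{On04}. Replacing $\tau$ by $N\tau$, we find on $\G_0(NL)$ that
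\begin{equation}\label{eq:nu}
 \nu_{NL}=\nu_N\cdot\left(\tfrac dL\right)^{k\ell_0}.
\end{equation}

We identify $\SL_2(\Z/mNL\Z)$ with $\SL_2(\Z/mN\Z)\times\SL_2(\Z/L\Z)$. For an element $(\gamma,\delta)$ of this group we put
\[
 x_L(\gamma,\delta)=f\cdot\big(u_{NL}\,|\,(\gamma,\delta)\big)\in E .
\]
Let $a_\gamma$ be the greatest common divisor of $N$ and the lower left entry of $\gamma$. Define $a_\delta\mid L$ in the same way. By the transformation law of $\Delta$, the function $x_L(\gamma,\delta)$ is a nonzero constant multiple of $f((a\tau+b)/d)$, where $a=a_\gamma a_\delta$, $ad=NL$ and $b\in\Z$. Thus \eqref{eq:f} gives
\begin{equation}\label{eq:x}
 x_L(\gamma,\delta)=\sum_{n\geq0}c_n\,p_k(n)\,q^{a^2(24n-k)/mNL}\qquad\text{with }c_n\in\F^\times .
\end{equation}

Let $C$ be the image of $1+\ell_0\Z_\ell$ in $(\Z/M\Z)^\times$, and let $C_Q\subset C$ be the image of $1+\ell_0Q\Z_\ell$. The map $n\mapsto1-24n/k$ identifies the residue classes modulo $Q$ with the $Q$ cosets of $C_Q$ in $C$. For $s\in C$ we denote by $\beta(s)\in\Z/Q\Z$ the class corresponding to $sC_Q$.

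\begin{definition}
For $s\in C$ we put
\[
 y_L(\gamma;\delta,s)=[x_L(\gamma,\delta)]_{-ks/mNL}.
\]
This is the part of the series \eqref{eq:x} on which $s\equiv a^2(1-24n/k)\pmod M$.
\end{definition}

By Propositions \ref{prop:intertwine} and \ref{prop:weight}, these functions lie in $\Delta^hA$.

The bottom rows of $\gamma$ and $\delta$ define points of $\PP(\Z/N\Z)$ and $\PP(\Z/L\Z)$. We write $\infty=(0:1)$. We fix a representative $\gamma$ for each point of $\PP(\Z/N\Z)$, independently of $L$, choosing $ST^b$ with $0\leq b<N$ for the points with $a_\gamma=1$. This defines a column vector
\[
 \by_L(\delta,s)=\big(y_L(\gamma;\delta,s)\big)_{\gamma\in\PP(\Z/N\Z)}\in E^{\psi(N)} .
\]
By \eqref{eq:nu} it depends on $\delta$ only through its point in $\PP(\Z/L\Z)$, up to sign. If $K$ is a power of $\ell^2$, we write $\by_L(\delta,s)^{(K)}$ for the vector of $K$-th powers of the entries.

\begin{lemma}\label{lem:galois}
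For every $\sigma\in G$ there is a monomial matrix $R(\sigma)$ over $\F$, independent of $L$, $\delta$, $s$ and $K$, such that
\[
 \big(\by_L(\delta,s)^{(K)}\big)^\sigma=\pm R(\sigma)\,\by_L(\delta\sigma,\chi(\sigma)s)^{(K)}.
\]
The nonzero entry in row $\gamma$ of $R(\sigma)$ is in column $\gamma\sigma$.
\end{lemma}

\begin{proof}
By (i) and Proposition \ref{prop:intertwine}, we have $y_L(\gamma;\delta,s)^\sigma=(f^\sigma/f)\,y_L(\gamma\sigma;\delta\sigma,\chi(\sigma)s)$. By \eqref{eq:nu}, replacing $\gamma\sigma$ by the chosen representative introduces a value of $\nu_N$. This proves the case $K=1$, and the nonzero entries of $R(\sigma)$ are $m$-th roots of unity. These are unchanged by taking $K$-th powers.
\end{proof}

From now on $n(r,t)$ denotes the least $n\geq0$ with $n\equiv r\pmod t$ and $\ell\nmid p_k(n)$, or $\infty$ if there is none. We put
\[
 n^+(r)=\max\big(0,n(r,t)-k\big),\qquad \Sigma=\sum_{r\bmod t}n^+(r),
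\]
and we measure the pole of a column by
\[
 \pi_L(\delta,s)=\max\big(0,-\min_\gamma\ord y_L(\gamma;\delta,s)\big).
\]

\begin{lemma}\label{lem:fourier}
Assume that $a_\delta=1$. For $\rho\in\Z/N\Z$ let $z_\rho=z_\rho(\delta,s)$ be the part of $y_L(S;\delta,s)$ on which $n\equiv\rho\pmod N$. Then for all $b\in\Z$ we have
\begin{equation}\label{eq:fourier}
 y_L(ST^b;\delta,s)=\sum_{\rho\bmod N}\xi_L(b,\rho)\,z_\rho,
 \qquad
 \xi_L(b,\rho)=e\Big(\frac{kb}m+\frac{b\bar L(24\rho-k)}{mN}\Big),
\end{equation}
where $\bar LL\equiv1\pmod{mN}$. The matrix $\Xi_L=(\xi_L(b,\rho))_{0\leq b,\rho<N}$ is invertible over $\F$. If $r\equiv\rho\pmod N$ and $r\equiv\beta(s)\pmod Q$, then
\begin{equation}\label{eq:vanish}
 \ord z_\rho\geq\frac{n^+(r)}{mNL}-\pi_L(\delta,s).
\end{equation}
\end{lemma}

\begin{proof}
Let $b'=b\bar LL$. Then $(ST^b,\delta)=(S,\delta)T^{b'}$, and $f(\tau+b')=e(-kb/m)f(\tau)$. Hence $x_L(ST^b,\delta)$ arises from $e(kb/m)x_L(S,\delta)$ by the substitution $\tau\mapsto\tau+b'$. Together with \eqref{eq:x} for $a=1$, this gives \eqref{eq:fourier}. Up to scaling of the rows, $\Xi_L$ is the Vandermonde matrix of the distinct elements $e(\ell_0\bar L\rho/N)$ of $\F$.

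The series $z_\rho$ involves only indices $n\equiv r\pmod t$. So its order is at least $(24n(r,t)-k)/mNL$, which proves \eqref{eq:vanish} if $n(r,t)>k$. Otherwise $n^+(r)=0$, and we use that $z_\rho$ is a part of an entry of $\by_L(\delta,s)$.
\end{proof}

The purpose of the twist is to make the poles small on average. Let $w(L)$ be the sum of $h$ and the mean value of $\pi_L$ on $\PP(\Z/L\Z)\times C$.

\begin{proposition}\label{prop:mean}
We have
\begin{equation}\label{eq:w}
 w(L)\ll M^2\log M+\frac NM\log(2L).
\end{equation}
Moreover, let $\by_{L_i}(\delta_i,s_i)^{(K_i)}$ be finitely many columns, not necessarily distinct. Let $\Phi\neq0$ be an $\F$-linear combination of products which contain exactly one entry from each of them. Then the function
\[
 V_\Phi(\sigma)=\ord(\Phi^\sigma)+\sum_iK_i\,\pi_{L_i}(\delta_i\sigma,\chi(\sigma)s_i)
\]
is nonnegative, and
\begin{equation}\label{eq:mean}
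 \int_GV_\Phi(\sigma)\,d\sigma\leq\sum_iK_i\,w(L_i).
\end{equation}
\end{proposition}

\begin{proof}
A term of \eqref{eq:x} with negative exponent has $n<k$, and its exponent is at least $-ka_\gamma^2a_\delta^2/mNL$. For given $a_\gamma$, $a_\delta$ and $n$, it survives the twist for exactly one $s\in C$. The proportion of $\delta$ with $a_\delta=d$ is at most $1/\psi(d)\leq1/d$. Hence the mean value of $\pi_L$ is at most
\[
 \frac{k^2}{|C|\,mNL}\sum_{a\mid N}a^2\sum_{d\mid L}d\ll\frac NM\log(2L).
\]
This proves \eqref{eq:w}. Lemma \ref{lem:galois} shows that $V_\Phi\geq0$. Finally, $\Phi\in\Delta^{h\sum K_i}A$, and each pair $(\delta_i\sigma,\chi(\sigma)s_i)$ is uniformly distributed. So \eqref{eq:mean} follows from Lemma \ref{lem:sturm}.
\end{proof}

\section{The twisted determinant}\label{sec:det}

\subsection{The rank of the matrix of translates}
For every prime $\lambda\geq5$ we fix a subset $D_\lambda\subset\PP(\F_\lambda)$ containing exactly half of the points. For admissible $L$ let $D(L)$ be the set of $\delta\in\PP(\Z/L\Z)$ which reduce to a point of $D_\lambda$ for all primes $\lambda\mid L$. Its density is $2^{-\omega(L)}$.

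\begin{definition}
Let $Y_L$ be the matrix with the columns $\by_L(\delta,s)$ for $\delta\in D(L)$ and $s\in C_Q$. We define its corank by $c(L)=\psi(N)-\operatorname{rank}_E(Y_L)$.
\end{definition}

\begin{proposition}\label{prop:rank}
For every admissible $L$ we have
\[
 c(L)\ll2^{\omega(L)}\,\frac{Q\,\psi(N)^2\,w(L)}{NL}.
\]
\end{proposition}

\begin{proof}
Put $P=kNL/m$ and consider the column $\by^*=\by_L(\infty,N^2L^2)$. By \eqref{eq:x} and $p_k(0)=1$, its entry in row $\infty$ has order exactly $-P$. In every other row we have $a_\gamma\leq N/2$, so the other entries have order at least $-P/4$.

Let $\Phi$ be a nonzero minor of $Y_L$ of maximal size (an empty minor being $1$), with set of rows $I$ and set of columns $J$. For $\sigma\in G$ let $Y_L(\sigma)$ be the matrix whose columns are indexed by $D(L)\sigma\times\chi(\sigma)C_Q$. By Lemma \ref{lem:galois} it has the same rank as $Y_L$. Moreover, $\Phi^\sigma$ is a nonzero constant multiple of its minor with rows $I\sigma$ and columns $J\sigma=\{(\delta\sigma,\chi(\sigma)s);\ (\delta,s)\in J\}$. Suppose that
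\begin{equation}\label{eq:event}
 \infty\notin I\sigma,\qquad \infty\in D(L)\sigma,\qquad N^2L^2\in\chi(\sigma)C_Q .
\end{equation}
Then $\by^*$ is a column of $Y_L(\sigma)$. We border the minor by this column and by the row $\infty$. The resulting determinant vanishes, since its size exceeds the rank. Therefore the product of $\Phi^\sigma$ and the entry of order $-P$ is a linear combination of the remaining terms in its expansion. Each of these is a product of an entry of $\by^*$ of order at least $-P/4$ and one entry from every column in $J\sigma$. It follows that
\[
 -P+\ord(\Phi^\sigma)\geq-\frac P4-\sum_{(\delta,s)\in J}\pi_L(\delta\sigma,\chi(\sigma)s),
\]
that is, $V_\Phi(\sigma)\geq3P/4$.

The three conditions in \eqref{eq:event} are independent, because $(N,L)=1$. Their probabilities are $c(L)/\psi(N)$, $2^{-\omega(L)}$ and $1/Q$. Hence Proposition \ref{prop:mean} gives
\[
 \frac{3P}4\cdot\frac{c(L)}{\psi(N)\,2^{\omega(L)}Q}\leq|J|\,w(L)\leq\psi(N)\,w(L).\qedhere
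\]
\end{proof}

\subsection{The determinant}
We now combine several levels in one determinant. The congruence in the next proposition ensures that one and the same row operation reveals the vanishing in all columns.

\begin{proposition}\label{prop:det}
Let $L_0,\dots,L_d$ be admissible, and let $K_0=1,K_1,\dots,K_d$ be powers of $\ell^2$ such that
\[
 L_i\equiv K_iL_0\pmod{mN},\qquad L_i\leq K_iL_0\qquad(0\leq i\leq d).
\]
If $c(L_d)=0$, then $\Sigma$ is finite and
\[
 \Sigma\leq2^{\omega(L_0\cdots L_d)}\,m\,t\,L_0\Big(\psi(N)+\sum_{i=1}^dK_i\,c(L_{i-1})\Big)\max_iw(L_i).
\]
\end{proposition}

\begin{proof}
Let $Z_i$ be the matrix of $K_i$-th powers of the entries of $Y_{L_i}$. It has the same rank as $Y_{L_i}$. We select columns of $Z_0$ which form a basis of its column space. For $i=1,\dots,d$ in turn, we then add as few columns of $Z_i$ as are needed for the selected columns to span a space containing all columns of $Z_i$. Step $i$ adds at most $c(L_{i-1})$ columns. Since $c(L_d)=0$, we end with a basis of $E^{\psi(N)}$. Let $\Phi\neq0$ be its determinant. By Proposition \ref{prop:mean},
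\begin{equation}\label{eq:upper}
 \int_GV_\Phi(\sigma)\,d\sigma\leq\Big(\psi(N)+\sum_{i=1}^dK_i\,c(L_{i-1})\Big)\max_iw(L_i).
\end{equation}

The matrix $R(\sigma)$ in Lemma \ref{lem:galois} is the same for all columns. So, up to a nonzero constant, $\Phi^\sigma$ is the determinant obtained by replacing each selected column $\by_{L_i}(\delta,s)^{(K_i)}$ by $\by_{L_i}(\delta\sigma,\chi(\sigma)s)^{(K_i)}$. Suppose that
\begin{equation}\label{eq:good}
 \infty\notin D_\lambda\sigma\qquad\text{for all primes }\lambda\mid L_0\cdots L_d .
\end{equation}
Note that this imposes no condition on $\sigma$ modulo $N$. It implies that $a_{\delta\sigma}=1$ for all selected columns, so Lemma \ref{lem:fourier} applies to each of them. Since $s\in C_Q$, the class $\beta(\chi(\sigma)s)=\beta(\chi(\sigma))$ does not depend on the column.

We raise \eqref{eq:fourier} to the power $K_i$. As $K_i\equiv1\pmod m$ and $K_i\bar L_i\equiv\bar L_0\pmod{mN}$, we have $\xi_{L_i}(b,\rho)^{K_i}=\xi_{L_0}(b,\rho)$. Thus
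\[
 y_{L_i}(ST^b;\delta\sigma,\chi(\sigma)s)^{K_i}=\sum_{\rho\bmod N}\xi_{L_0}(b,\rho)\,z_\rho^{K_i},
\]
where the $z_\rho$ are the series attached to this column. We apply $\Xi_{L_0}^{-1}$ to the $N$ rows $ST^b$. This multiplies the determinant by a nonzero constant, and the new row $\rho$ has the entries $z_\rho^{K_i}$. Let $r\equiv\rho\pmod N$ and $r\equiv\beta(\chi(\sigma))\pmod Q$. By \eqref{eq:vanish} and $K_i/L_i\geq1/L_0$, we have
\[
 \ord\big(z_\rho^{K_i}\big)\geq\frac{n^+(r)}{mNL_0}-K_i\,\pi_{L_i}(\delta\sigma,\chi(\sigma)s).
\]
The entries in the other rows satisfy the same bound without the first term. Expanding the determinant, we obtain
\[
 V_\Phi(\sigma)\geq\frac1{mNL_0}\sum_{\substack{r\bmod t\\ r\equiv\beta(\chi(\sigma))\ (Q)}}n^+(r).
\]
Condition \eqref{eq:good} has probability $2^{-\omega(L_0\cdots L_d)}$. It is independent of $\beta(\chi(\sigma))$, which is uniformly distributed modulo $Q$. Hence the integral of $V_\Phi$ is at least $2^{-\omega(L_0\cdots L_d)}\Sigma/mtL_0$. Comparing with \eqref{eq:upper} finishes the proof.
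\end{proof}

\begin{theorem}\label{thm:main}
Let $\ell\in\{2,3\}$, and let $k$ be a positive integer prime to $\ell$. Let $n(r,t)$ be the least integer $n\geq0$ with $n\equiv r\pmod t$ and $\ell\nmid p_k(n)$. Then for every $\eps>0$ and every positive integer $t$ we have
\[
 \sum_{r\bmod t}n(r,t)\ll_{k,\eps}t^{7/2+\eps}.
\]
\end{theorem}

\begin{proof}
The sum is at most $\Sigma+kt$, so it suffices to bound $\Sigma$. For fixed $t$ and $M$, Proposition \ref{prop:rank} and \eqref{eq:w} show that $c(L)=0$ for all large admissible $L$. Thus $\Sigma$ is finite by Proposition \ref{prop:det} with $d=0$, and we may assume that $t$ is large in terms of $k$ and $\eps$. Let $0<\eps<1$. In the exponents $O(\eps)$ below the implied constants are absolute.

\medskip
\noindent\textit{The case $Q^3\leq N$.}
Let $M$ be the least power of $\ell^2$ with $M\geq\ell_0N^{1/3}$. For all admissible $L\ll t^6$, the estimate \eqref{eq:w} and Proposition \ref{prop:rank} give
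\begin{equation}\label{eq:wc}
 w(L)\ll t^\eps N^{2/3},\qquad c(L)\ll t^\eps\,\frac{QN^{5/3}}L .
\end{equation}
The least prime $\lambda\nmid6N$ is $O(\log 2N)$. Let $L_0$ be the least power of $\lambda^2$ with $L_0\geq Q^{1/2}N^{5/6}$. Then $L_0$ is admissible, and
\[
 L_0\ll t^\eps Q^{1/2}N^{5/6}\leq t^\eps N .
\]
Let $K_1$ be the least power of $\ell^2$ with $K_1L_0\geq48N$, and let $B$ be the least power of $\ell^2$ with $B\geq t^\eps$. Put $d=1+\lceil3/\eps\rceil$ and $K_i=K_1B^{i-1}$ for $1\leq i\leq d$. The interval $(K_iL_0/2,K_iL_0]$ has length at least $24N=\ell_0mN$. It therefore contains an integer $L_i$ with
\[
 L_i\equiv K_iL_0\pmod{mN},\qquad L_i\equiv1\pmod{\ell_0}.
\]
These integers are admissible. They satisfy $L_1\ll t^\eps N$ and $L_i\ll t^\eps L_{i-1}$ for $i\geq2$, as well as $t^3\leq L_d\ll t^6$. By \eqref{eq:wc} we have $c(L_d)<1$ for large $t$, so that $c(L_d)=0$. Using $K_iL_0<2L_i$ and \eqref{eq:wc}, we find
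\begin{align*}
 L_0\Big(\psi(N)+\sum_{i=1}^dK_i\,c(L_{i-1})\Big)
 &\ll L_0\,\psi(N)+L_1\,c(L_0)+\sum_{i=2}^dL_i\,c(L_{i-1})\\
 &\ll t^{O(\eps)}\big(Q^{1/2}N^{11/6}+QN^{5/3}\big).
\end{align*}
Since $d$ depends only on $\eps$, we also have $2^{\omega(L_0\cdots L_d)}\ll t^\eps$. Now Proposition \ref{prop:det} yields
\[
 \Sigma\ll t^{O(\eps)}\big(Q^{3/2}N^{7/2}+Q^2N^{10/3}\big)\ll t^{7/2+O(\eps)}.
\]

\medskip
\noindent\textit{The case $Q^3>N$.}
Here no determinant is needed. Let $M$ be the least power of $\ell^2$ with $M\geq\ell_0Q$, so that $w(1)\ll t^\eps Q^2$. We take $L=1$, omit $\delta$ from the notation, and consider
\[
 \Phi=\prod_{\rho\bmod N}z_\rho(1).
\]
This product is nonzero, because $\Sigma$ is finite. By Lemma \ref{lem:fourier}, each factor is an $\F$-linear combination of entries of $\by_1(1)$. Hence Proposition \ref{prop:mean}, applied to $N$ copies of this column, bounds the integral of $V_\Phi$ by $Nw(1)$.

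With probability $1/\psi(mN)$, the element $\sigma$ reduces to an upper triangular matrix $\sm{u^{-1}}v0u$ modulo $mN$. In this case $ST^b\sigma=\sm u00{u^{-1}}ST^{u^2b+uv}$, and so
\[
 y_1(ST^b;1)^\sigma=\zeta\,y_1(ST^{u^2b+uv};\chi(\sigma))
\]
with a root of unity $\zeta$ independent of $b$. Since $u^2\equiv1\pmod m$, the substitution $b\mapsto u^2b$ permutes the $N$ distinct characters $b\mapsto\xi_1(b,\rho)$. By \eqref{eq:fourier}, the functions $z_\rho(1)^\sigma$ therefore agree with the $z_\rho(\chi(\sigma))$, up to their order and nonzero constants. Now \eqref{eq:vanish} shows that $V_\Phi(\sigma)$ is at least the sum of $n^+(r)/mN$ over the classes $r\equiv\beta(\chi(\sigma))\pmod Q$. Integrating, we obtain
\[
 \Sigma\leq mN\cdot Q\,\psi(mN)\cdot Nw(1)\ll t^{3+O(\eps)}.
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

Theorem \ref{thm:intro} is the case $k=1$.

\section{Applications and Examples}\label{sec:appl}

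\subsection{Several values in one progression}
Since Theorem \ref{thm:main} bounds a sum, it also gives a count which is uniform in the progression.

\begin{corollary}
Let $\ell\in\{2,3\}$ and $\ell\nmid k$. For all positive integers $t$ and $u$, every residue class modulo $t$ contains at least $u/2$ integers $n\ll_{k,\eps}t^{7/2+\eps}u^{5/2+\eps}$ with $\ell\nmid p_k(n)$.
\end{corollary}

\begin{proof}
The class splits into $u$ classes $r'$ modulo $tu$. The corresponding numbers $n(r',tu)$ are distinct, and their sum is $O((tu)^{7/2+\eps})$. At least half of them do not exceed twice their mean.
\end{proof}

\subsection{The coefficients of the $j$-function}
Write $j=\sum_{n\geq-1}a(n)q^n$. For $k=m$ we have $f=j$ in $\K$. So \eqref{eq:f} shows that $a(n)$ is even unless $n\equiv-1\pmod8$, that $3\mid a(n)$ unless $n\equiv-1\pmod3$, and that
\[
 a(8n-1)\equiv p_3(n)\pmod2,\qquad a(3n-1)\equiv p_8(n)\pmod3 .
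\]
Theorem \ref{thm:main} with $(\ell,k)=(2,3)$ and $(\ell,k)=(3,8)$ gives the following statement.

\begin{corollary}
Every residue class modulo $t$ contains nonnegative integers $n,n'\ll_\eps t^{7/2+\eps}$ such that $a(8n-1)$ is odd and $a(3n'-1)$ is not divisible by $3$.
\end{corollary}

\end{document}
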